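\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pardeg}{pardeg}

\begin{document}

\baselineskip=15pt

\title[Codimension of the unstable locus]{The codimension of the unstable locus in an
isomonodromic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


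\begin{abstract}
Consider the universal isomonodromic deformation of an irreducible logarithmic connection
on a principal $G$--bundle over an $n$--pointed curve of genus $g\geq 2$. Let $\cY$ be the
locus in Teichm\"uller space where the bundle is not semistable, and let $d$ be the largest
dimension of $G/P$ with $P$ a maximal parabolic subgroup. Our results are these.
\begin{enumerate}
\item The codimension of $\cY$ is at least $\min\{g-2,\,2g-d\}$. For vector bundles no further
hypothesis is needed. For other reductive groups we assume that the residues are
non--resonant or that the monodromy is Zariski dense.
\item For $G=\PGL(r,\CC)$ with $r<2\sqrt{g+3}$, the smallest possible codimension of $\cY$ is
exactly $g$ if $r=2$, $g-1$ if $r=3$, and $g-2$ if $r\geq 4$.
\item If the residues are non--resonant and $g\geq d$, then every component of $\cY$ of
codimension less than $g$ arises from ramified coverings of one of three explicit kinds.
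Codimension $g-2$ occurs only along the hyperelliptic locus.
\end{enumerate}
There is a similar lower bound for the locus where the bundle is not stable.
\end{abstract}

\maketitle

\section{Introduction}

A representation of the fundamental group of a punctured surface makes no reference to a
complex structure, but the holomorphic bundle carrying a connection with that monodromy does.
Fix a compact connected Riemann surface $X_0$ of genus $g\geq 2$, a set $D_0$ of $n\geq 0$
marked points on it, and a connected non--abelian complex reductive group $G$. Let $\nabla_0$
be a connection on a holomorphic principal $G$--bundle over $X_0$ with at most logarithmic
poles on $D_0$, and let $\rho$ be its monodromy. We call $\rho$ \emph{irreducible} if its image
lies in no proper parabolic subgroup.

Let $(\cX,\cD)$ be the universal pointed curve over the Teichm\"uller space $\cT_{g,n}$, with
fibers $(X_t,D_t)$. The connection $\nabla_0$ extends to a flat logarithmic connection
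$(\cE_G,\nabla)$ on $(\cX,\cD)$, its universal isomonodromic deformation. This defines two
closed analytic subsets of $\cT_{g,n}$:
$$
\cY=\{t \mid \cE_G\vert_{X_t}\text{ is not semistable}\}\ \subset\
\cY'=\{t \mid \cE_G\vert_{X_t}\text{ is not stable}\}.
$$
The following question is a quantitative form of the Riemann--Hilbert problem in higher genus.

\emph{How large can $\cY$ and $\cY'$ be when $\rho$ is irreducible?}

In rank two there is a theorem of Heu.

\begin{theorem}[{\cite{He}}]
If $G=\GL(2,\CC)$ and $\rho$ is irreducible, then $\codim\cY\geq g$ and $\codim\cY'\geq g-1$.
\end{theorem}

Biswas, Heu and Hurtubise stated the same two bounds for every reductive group, and the first
one also for arbitrary monodromy when $n=0$ \cite[Theorem 1.3]{BHH}. Landesman and Litt
discovered that this fails in large rank, and recovered the qualitative statement in small
rank.

\begin{theorem}[{\cite[Corollaries 1.3.3 and 1.3.6]{LL}}]\label{thmLL}
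For every $g\geq 2$ there is an irreducible flat vector bundle with $\cY=\cT_{g,0}$. On the
other hand, if $G=\GL(r,\CC)$ with $r<2\sqrt{g+1}$ and $\rho$ is irreducible, then
$\cY\neq\cT_{g,n}$.
\end{theorem}

Ramirez-Cote proved generic stability, in the parabolic setting, for $r<2\sqrt g$ \cite{RC}.
Morris extended the method of \cite{LL} to bound the codimension of non--abelian Hodge loci
\cite{Mo}. Put
$$
d=d(G):=\max\{\dim G/P \mid P\subset G \text{ a maximal parabolic subgroup}\},
$$
so that $d=\lfloor r^2/4\rfloor$ for $\GL(r,\CC)$. The method of \cite{LL} is of first order,
and it gives $\codim\cY\geq g+1-d$ (see Lemma \ref{lemCl}). We show that in large genus the
loss with respect to Heu's bound does not grow with the group: it is at most two.

Call $\nabla_0$ \emph{non--resonant} if for none of its residues $A$ the operator $\ad A$ has
a nonzero integer eigenvalue. This is automatic when $n=0$. The three theorems below are proved
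in Section \ref{SecMain}.

\begin{theorem}\label{thmA}
Assume that $\rho$ is irreducible and that at least one of the following holds:
\begin{enumerate}
\item[(a)] the adjoint group of $G$ is $\PGL(r,\CC)$;
\item[(b)] $\nabla_0$ is non--resonant;
\item[(c)] $\rho$ has Zariski dense image in the adjoint group of $G$.
\end{enumerate}
Then
$$
\codim\cY\geq\min\{g-2,\ 2g-d\},\qquad \codim\cY'\geq\min\{g-2,\ 2g-1-d\}.
$$
If $n=0$, the first inequality holds for every $\rho$.
\end{theorem}

Thus $\codim\cY\geq g-2$ for irreducible connections of rank $r<2\sqrt{g+3}$, a range which
contains that of Theorem \ref{thmLL}. For $g\geq3$ the bound stays positive as long as
$r<2\sqrt{2g}$. The constant $g-2$ is optimal.

\begin{theorem}\label{thmB}
Let $G=\PGL(r,\CC)$ and $n\geq0$, or let $G=\GL(r,\CC)$ and $n\geq1$. Assume that
$2\leq r<2\sqrt{g+3}$. The minimum of $\codim\cY$ over all logarithmic connections with
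irreducible monodromy is
$$
g\ \text{ if } r=2,\qquad g-1\ \text{ if } r=3,\qquad g-2\ \text{ if } r\geq4 .
$$
\end{theorem}

So the bounds stated in \cite{BHH} fail in every genus, in rank three for $\cY$ and in rank
four for $\cY'$. For $g=2$ we get an irreducible connection of rank four with one pole, none of
whose isomonodromic deformations is semistable. Hence the rank bound in Theorem \ref{thmLL} is
sharp in genus two.

We can also say where the large components come from.

\begin{theorem}\label{thmC}
\mbox{}
\begin{enumerate}
\item Assume that $\nabla_0$ is non--resonant with irreducible monodromy, or that $n=0$. Let $Y$
be an irreducible component of $\cY$ with $\codim Y<\min\{g,\,2g-d\}$. For $t$ in a dense subset
of $Y$ there is a map $X_t\to X'$ of degree $k\geq2$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $k=2$, and $X'$ has genus $0$ or $1$;
\item[(ii)] $k=4$, $X'=\PP^1$, and five fibers consist of two double points each;
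\item[(iii)] $X'=\PP^1$, and some four fibers contain altogether exactly $2k-1$ unmarked points.
\end{enumerate}
If moreover $\codim Y=g-2$, then $Y$ is a component of the hyperelliptic locus.

\item Assume that $G$ is simple of rank at least two and that $\rho$ has Zariski dense image.
Assume also that on no Zariski open subset of any $X_t$ the adjoint local system is a
pull--back by a map of curves of degree at least two. Then $\codim\cY\geq 2g-d$ and
$\codim\cY'\geq 2g-1-d$.
\end{enumerate}
\end{theorem}

We start from the second fundamental form of a destabilizing reduction, as in \cite{BHH}, and
from Clifford's theorem, as in \cite{LL}. These control the deformations that move the image of
the developing map in $G/P$. The other deformations only move its branch points. As in the
lemma of Arbarello and Cornalba on families of maps of curves \cite{AC}, they should exist only
for multiple covers. Here the image is transcendental in general, and we make this principle
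work by using the projective differential invariants of Laguerre, Forsyth and Wilczynski
\cite{Wi}. Ramified coverings also appear in the work of Hu and Zuo on rank two
Noether--Lefschetz loci \cite{HZ}. Our examples use the hypergeometric local systems of
\cite{DM}, in the spirit of the Kodaira--Parshin examples of \cite{LL}.

Two points remain open. For $g\geq3$, Theorem \ref{thmLL} shows that the bound $g-2$ needs some
restriction on $d$, but we do not know how far beyond $d\leq g+2$ it persists. Also, for groups
other than those in (a), our proof does not cover resonant connections whose monodromy
preserves a rational curve in some $G/P$.

\section{Infinitesimal deformations of a reduction}

\subsection{Families of destabilizing reductions}

Let $\Gamma\subset G$ be the image of $\rho$, and let $H$ be its Zariski closure. Near a point
of $\cD$ we use coordinates $(z,t)$ with $\cD=\{z=0\}$. In such coordinates $(\cE_G,\nabla)$ is
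pulled back from the $z$--disc.

Fix $\varepsilon\in\{0,1\}$ and a connected locally closed complex submanifold
$Y\subset\cT_{g,n}$, with $Y\subset\cY$ if $\varepsilon=1$ and $Y\subset\cY'$ if
$\varepsilon=0$. Our task is to bound $\dim Y$. Until the end of Section \ref{SecGL} we assume:
\begin{equation}\label{stand}
\rho\text{ is irreducible;\quad or\quad} n=0,\ \varepsilon=1\text{ and } H\text{ is reductive.}
\end{equation}
The group $H$ is reductive in the first case as well, by the Borel--Tits theorem.

\begin{lemma}\label{lemFam}
There are an open ball $B\subset Y$, a maximal parabolic subgroup $P\subset G$ and a holomorphic
reduction $\cE_P\subset\cE_G$ over $\cX_B$ with the following property. For each $t\in B$, every
nonzero subsheaf of $\cE_P(\mathfrak g/\mathfrak p)\vert_{X_t}$ has degree at most
$-\varepsilon$.
\end{lemma}

\begin{proof}
First fix $t\in Y$, and put $E_G=\cE_G\vert_{X_t}$. If $E_G$ is not semistable, let $E_Q$ be its
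Harder--Narasimhan reduction. The bundles associated to the composition factors of the
$Q$--module $\mathfrak g/\mathfrak q$ are semistable of negative degree \cite{AAB}. So any maximal
parabolic subgroup $P\supset Q$ will do. If $E_G$ is semistable but not stable, then
$\varepsilon=0$, and there is a reduction to a maximal parabolic subgroup with
$\deg E_P(\mathfrak g/\mathfrak p)=0$ \cite{Ra}. This bundle is a quotient of the semistable
degree zero bundle $\ad(E_G)$, so it is semistable.

The reductions with the required property form an open subset of the relative Douady spaces
of the finitely many flag bundles $\cE_G/P$ over $Y$. These spaces have countably many
components \cite{Fu}, and we have just seen that the open subset maps onto $Y$. By Sard's
theorem, the projection from some smooth stratum is a submersion at some point. A local
section of it gives $\cE_P$.
\end{proof}

By \emph{shrinking} $B$ we mean replacing it by some nonempty open ball inside it.

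\subsection{The second fundamental form and its normal part}

Put $\mathcal V=\cE_P(\mathfrak g/\mathfrak p)$. The covariant derivative of the section of
$\cE_G/P$ defined by $\cE_P$ is the second fundamental form
$$
\Theta\,:\, \mathrm T\cX_B(-\log\cD)\longrightarrow\mathcal V .
$$
Fix $t\in B$, and write $X=X_t$, $D=D_t$, $V=\mathcal V\vert_X$. Let
$\theta:\mathrm TX(-D)\to V$ be the restriction of $\Theta$. If $\theta$ were zero, then $\Gamma$
would lie in a conjugate of $P$, and for $n=0$ the bundle $V$ would be flat, hence of degree
zero. So $\theta\neq0$ by \eqref{stand}. Let $Z$ be the zero divisor of $\theta$, and let
$L\cong \mathrm TX(-D+Z)$ be the line subbundle of $V$ generated by its image. With
$\ell=-\deg L$ we have
\begin{equation}\label{degZ}
\ell\geq\varepsilon,\qquad \deg Z=2g-2+n-\ell .
\end{equation}

Let $N=\mathrm T_tB\subset \HH^1(X,\mathrm TX(-D))$. A vector $\xi\in N$ has local lifts $\xi_a$ to
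$\mathrm T\cX_B(-\log\cD)\vert_X$, and it is the class of the cocycle $\xi_a-\xi_b$. The sections
$\Theta(\xi_a)$ agree modulo $L$. This defines a linear map
$$
\nu\,:\, N\longrightarrow \HH^0(X,V/L),\qquad N_0:=\ker\nu .
$$
The argument of \cite{BHH} is valid when $\nu=0$. We will use that, for any effective
divisor $Z'$,
\begin{equation}\label{ker}
\dim\ker\big(\HH^1(X,\mathrm TX(-D))\to \HH^1(X,\mathrm TX(-D+Z'))\big)\leq\deg Z' .
\end{equation}

\begin{lemma}\label{lemCl}
\mbox{}
\begin{enumerate}
\item $\dim N_0\leq\deg Z$. In particular, if $\nu=0$, then $\codim Y\geq g-1+\varepsilon$.
\item $\codim Y\geq g-d+\varepsilon$.
\item If $\dim N_0\leq n$ for some $t\in B$, then $\codim Y\geq 2g-1-d+\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(\xi)=0$, then the $\Theta(\xi_a)$ are sections of $L$, so $\xi$ maps to zero in
$\HH^1(X,L)$. Now (1) follows from \eqref{ker} and \eqref{degZ}.

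For $e\geq0$ put $\kappa(e)=\max\{e/2,\,e-g\}$. This function is increasing, and
$$
\kappa(e)+\kappa(e')\leq\kappa(e+e')\leq\kappa(e)+e' .
$$
By the theorems of Clifford and Riemann--Roch, a line bundle of degree $e\geq0$ has at most
$1+\kappa(e)$ independent sections. Let $F\subset V/L$ be the subsheaf generated by the global
sections. Its rank is at most $d-1$. Lemma \ref{lemFam}, applied to its preimage in $V$, gives
$\deg F\leq\ell-\varepsilon$. Since $F$ is globally generated, it has a filtration whose
quotients are line bundles of nonnegative degree. Therefore
$$
\dim N\leq \dim N_0+h^0(F)\leq\dim N_0+d-1+\kappa(\ell-\varepsilon).
$$
Using (1) and $\kappa(e)\leq e$ we get (2).

If $\dim N_0\leq n$, then (1) gives $\ell-\varepsilon\leq(2g-2-\varepsilon)+(n-\dim N_0)$, where
both terms are nonnegative. So $\dim N\leq d-1+(2g-2-\varepsilon)/2+n$. As $\dim N$ is an
integer, this is (3).
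\end{proof}

\section{The developing map and its differential equation}

\subsection{The developing map}

Choose an irreducible $G$--module $U$ and an equivariant embedding $G/P\subset\PP(U)$. The
reduction $\cE_P$ defines a line subbundle $\mathcal M\subset\cE_G(U)$. In flat frames it becomes
a multivalued holomorphic map
$$
f\,:\,\cX_B\setminus\cD\longrightarrow G/P\subset\PP(U)
$$
with monodromy $\rho$ and differential $\Theta$. Its restriction $f_t$ to $X_t\setminus D_t$ is
nonconstant. Let $U_t\subset U$ be the linear span of the image of $f_t$; it is
$\Gamma$--invariant.

Near $\cD$, the coordinates in a flat frame of a generator of $\mathcal M$ are finite sums of
terms $z^\beta(\log z)^j\varphi(z,t)$ with $\varphi$ holomorphic. A single--valued quotient of two
such sums is meromorphic, as one sees by comparing the coefficients of the functions
$z^\beta(\log z)^j$, with $\beta$ taken modulo $\mathbb Z$. We refer to this as \emph{moderate
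growth}. Write $\mathbf 1_D$ for the characteristic function of $D$.

\begin{lemma}\label{lemNR}
Assume that $\nabla_0$ is non--resonant, and that a branch of $f_t$ extends to a single--valued
holomorphic map near $x\in X_t$. Then the multiplicity of $Z$ at $x$ is
$\ord_x(\mathrm df_t)+\mathbf 1_D(x)$.
\end{lemma}

\begin{proof}
This is clear if $x\notin D$. Let $x\in D$. By non--resonance there is a holomorphic frame in which
$\nabla=\mathrm d-A\,\mathrm dz/z$, with $A\in\mathfrak g$ constant. The element
$\gamma=\exp(2\pi\ii A)$ fixes every point $q=f_t(z)$.

We claim that $A$ lies in the Lie algebra $\mathfrak p_q$ of the stabilizer $P_q$. Let
$A=A_s+A_n$ be the Jordan decomposition. Both Jordan components of $\gamma$ lie in $P_q$. Hence
$A_n\in\mathfrak p_q$, and $\exp(2\pi\ii A_s)$ lies in a maximal torus of $P_q$, with Lie algebra
$\mathfrak t$. By non--resonance, the fixed space of $\mathrm{Ad}\exp(2\pi\ii A_s)$ is
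$\ker\ad A_s$. So $A_s$ centralizes $\mathfrak t$, and $A_s\in\mathfrak t$. This proves the claim.

Thus each $f_t(z)$ is an eigenline of $A$ in $U$. The eigenvalue is independent of $z$, so $A$
acts on $U_t$ by a scalar. In the holomorphic frame the reduction is therefore given by
$z^Af_t(z)=f_t(z)$, and $\theta(z\partial_z)=zf_t'(z)$.
\end{proof}

\subsection{Projective differential invariants}

Let $z$ be a local coordinate along the fibers, and let $e$ be a local generator of $\mathcal M$.
Let $s\geq2$ be the generic rank of the sequence
$e,\nabla_{\partial_z}e,\nabla_{\partial_z}^2e,\dots$. Shrink $B$ so that $\dim U_t=s$ for all
$t$. By Cramer's rule, $e$ satisfies a differential equation of order $s$ with meromorphic
coefficients. After multiplying $e$ by a suitable function, we get a lift $\widetilde f$ of $f$
to $U$ with
\begin{equation}\label{ode}
\partial_z^s\widetilde f+q_2\,\partial_z^{s-2}\widetilde f+\cdots+q_s\,\widetilde f=0 .
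\end{equation}
The $q_j$ are meromorphic in $(z,t)$. On each fiber they depend only on the parametrized curve
$f_t$, and they determine it up to a projective isomorphism of its span. By Fuchs' criterion,
$q_j$ has poles of order at most $j$.

We need the following classical facts \cite[Chapter II]{Wi}.
\begin{itemize}
\item The coefficient $q_j^{[u]}$ computed in another coordinate $u$ equals $(u')^{-j}$ times a
universal polynomial in $q_2,\dots,q_j$, in $u''/u'$ and in the derivatives of $u''/u'$.
\item The coordinates with $q_2^{[u]}=0$ are those whose Schwarzian derivative is
$12q_2/(s^3-s)$. They are called Laguerre--Forsyth coordinates.
\item If $q_l^{[u]}$ is the first coefficient that does not vanish identically in such a
coordinate, then $l$ and $w=q_l^{[u]}(\mathrm du)^l$ do not depend on the choice of $u$. In any
coordinate $z$, the function $w/(\mathrm dz)^l$ is a universal polynomial in the $\partial_z^aq_j$.
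It is homogeneous of weight $l$, where $\partial_z^aq_j$ has weight $a+j$.
\end{itemize}

\begin{proposition}\label{propTri}
After shrinking $B$, one of the following holds.
\begin{enumerate}
\item[(A)] We have $f_t=h_t\circ u$, where $h_t:\PP^1\to\PP(U_t)$ is a Veronese embedding. Here
$u$ is a multivalued holomorphic map $\cX_B\setminus\cD\to\PP^1$. It is a quotient of two linear
forms in $\widetilde f$ with coefficients holomorphic in $t$, and its monodromy in $\PGL(2,\CC)$ is
independent of $t$.

\item[(B)] We have $f_t=h_t\circ u$, where $h_t(u)=[\exp(ua_t)v_t]$ for an endomorphism $a_t$ of
$U_t$ with cyclic vector $v_t$. Here $u$ is a multivalued function such that $(\mathrm du)^l$,
taken along the fibers, is a meromorphic relative $l$--differential on $\cX_B$ with poles of order
at most $l$. The monodromy of $u$ consists of maps $u\mapsto\zeta u+c$ with $\zeta^l=1$, and it is
independent of $t$.

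\item[(C)] There is a meromorphic function $I$ on $\cX_B$, nonconstant on every fiber, whose value
at a general point of any fiber $X_t$ depends only on the germ at that point of the
unparametrized curve $f_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that all the coefficients vanish in a Laguerre--Forsyth coordinate $u$, which we
choose holomorphic in $t$. Then $\widetilde f=\sum_{j<s}u^jv_j(t)$ for a holomorphic frame $(v_j)$
of $U_t$. This gives (A), except that the monodromy $\rho_t$ of $u$ may depend on $t$. We have
$h_t\circ\rho_t(\gamma)=\rho(\gamma)\circ h_t$. So the image of $\rho_t$ has reductive Zariski
closure, and the ratio of the eigenvalues of $\rho_t(\gamma)$ is a ratio of eigenvalues of
$\rho(\gamma)$ on $U$. Hence the $\rho_t$, viewed as representations in
$\PGL(2,\CC)=\mathrm{SO}(3,\CC)$, are semisimple with the same character. They therefore lie in
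one conjugacy class. Composing $u$ with a M\"obius transformation depending holomorphically on
$t$ makes $\rho_t$ constant.

Otherwise $w$ is a meromorphic relative $l$--differential with poles of order at most $l$. We may
assume that it is nonzero on every fiber, and that its zeros and poles, together with $\cD$, form
disjoint sections over $B$. Let $u$ be a fiberwise primitive of $w^{1/l}$, holomorphic in $t$. The
functions $(q_j^{[u]})^l$ are well defined and meromorphic on $\cX_B$. If one of them is
nonconstant on some fiber, we get (C).

If not, then \eqref{ode} has constant coefficients in the coordinate $u$. So $f_t=h_t\circ u$ with
$h_t$ as in (B), and $a_t$ has trace zero. It is not nilpotent, because $w\neq0$. After shrinking
$B$ and multiplying $u$ by a holomorphic function of $t$, two eigenvalues of $a_t$ differ by $1$.
A loop $\gamma$ acts by $u\mapsto\zeta_\gamma u+c_\gamma(t)$. If $\zeta_\gamma=1$, then
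$\rho(\gamma)\vert_{U_t}$ is proportional to $\exp(c_\gamma(t)a_t)$. Hence $\exp c_\gamma(t)$ is a
ratio of eigenvalues of $\rho(\gamma)$, and $c_\gamma$ is constant. If the cyclic group of all
$\zeta_\gamma$ is nontrivial, choose $\gamma_0$ mapping to a generator, and add a function of $t$
to $u$ so that $c_{\gamma_0}=0$. Now the whole monodromy is constant.
\end{proof}

\section{Homogeneous curves and ramified coverings}

In this section we bound $\dim Y$ when $\nabla_0$ is non--resonant, and also under the condition
\begin{equation}\label{NC}
\text{for almost all $t\in B$, the image of $f_t$ lies in no rational curve.}
\end{equation}

\subsection{The cases (A) and (B)}

\begin{proposition}\label{propHom}
Assume that {\rm(A)} or {\rm(B)} holds. If $\nabla_0$ is non--resonant, then
$\codim Y\geq g-1+\varepsilon$. If \eqref{NC} holds, then $\codim Y\geq g-1$.
\end{proposition}

\begin{proof}
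Call a point of $\cX_B$ \emph{regular} if the branches of $u$ extend near it to holomorphic maps
into the domain of $h_t$, which is $\PP^1$ in case (A) and $\CC$ in case (B). All points outside
finitely many disjoint sections are regular. Let $z=0$ be one of these sections. We claim that,
after shrinking $B$, either it consists of regular points or
\begin{equation}\label{Oz}
\partial_\xi u/\partial_zu=O(z)\qquad\text{for all }\xi\in\mathrm TB,
\end{equation}
where $\partial_\xi$ is the derivative at fixed $z$.

In case (B) we have $\partial_zu=z^{\alpha-1}\cdot(\text{unit})$ with $\alpha\geq0$ rational. If
$\alpha$ is a positive integer, the section is regular. If $\alpha\notin\mathbb Z$, then
$u=u_0+z^\alpha\cdot(\text{unit})$. If $\alpha=0$, then $u=\beta\log z+(\text{holomorphic})$ with
$\beta\neq0$. Both $u_0$ and $\beta$ are determined by the monodromy, so they are independent of
$t$, and \eqref{Oz} follows.

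In case (A), after a constant M\"obius transformation, the local monodromy is
$u\mapsto e^{2\pi\ii\alpha}u$ or $u\mapsto u+2\pi\ii$. By moderate growth, $z^{-\alpha}u$,
respectively $u-\log z$, is meromorphic. After shrinking $B$, it is zero or a power of $z$ times
a unit. If the local monodromy is trivial, the section is therefore regular. Otherwise
\eqref{Oz} follows by differentiation. This proves the claim.

Now fix $t$, and define an effective divisor on $X$ by
$$
Z'=\sum_{x\text{ regular}}\big(\ord_x(\mathrm du\vert_X)+\mathbf 1_D(x)\big)\,x .
$$
Take $\xi\in N$. Cover $X$ by charts $(z_a,t)$ in which the above sections are given by $z_a=0$,
and let $\xi_a$ be the lift of $\xi$ at fixed $z_a$. Put $c_a=\xi_a(u)/\partial_{z_a}u$. As the
monodromy of $u$ is constant, $c_a$ does not depend on the branch of $u$. The vector field
$\xi_a-c_a\partial_{z_a}$ is the unique meromorphic lift of $\xi$ that annihilates $u$. Hence
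$$
\xi_a-\xi_b=c_a\partial_{z_a}-c_b\partial_{z_b}.
$$
By \eqref{Oz} and the definition of $Z'$, each $c_a\partial_{z_a}$ is a section of
$\mathrm TX(-D+Z')$. So \eqref{ker} gives $\dim N\leq\deg Z'$.

If $\nabla_0$ is non--resonant, then $Z'\leq Z$ by Lemma \ref{lemNR}, and we conclude by
\eqref{degZ}.

If \eqref{NC} holds, we are in case (B). We check that every unmarked point is regular. Near such
a point $f_t$ is single--valued. Since $h_t$ is an immersion, this excludes
$\alpha\notin\mathbb Z$. If $\alpha=0$, then $\exp(2\pi\ii\beta a_t)$ is a scalar. So $h_t$ is a
rational function of $e^{u/\beta}$ for every $t$, contrary to \eqref{NC}. Thus the points omitted
from $Z'$ are marked, and their exponents $\alpha_x$ are nonnegative. Hence
$\deg Z'\leq\sum_{x\in X}(\alpha_x-1)+n=2g-2+n$.
\end{proof}

\subsection{The case (C)}\label{SecCov}

Assume that (C) holds, and let $Q_j=q_j^{[I]}$. These are meromorphic functions on $\cX_B$. Let
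$X'_t$ be the smooth projective curve whose function field is generated by the restrictions of
$I,Q_2,\dots,Q_s$ to $X_t$, and let $p_t:X_t\to X'_t$ be the natural map.

Equation \eqref{ode}, written in the coordinate $I$, is defined over $X'_t$. Its solutions give a
multivalued map $\overline f_t$ from a Zariski open subset of $X'_t$ to $\PP(U_t)$. It has
monodromy in $\PGL(U_t)$, and
\begin{equation}\label{desc}
f_t=\overline f_t\circ p_t .
\end{equation}

\begin{lemma}\label{lemAC}
If $\dim N_0>n$ for all $t\in B$, then after shrinking $B$ we have $\deg p_t\geq2$ for all $t$.
\end{lemma}

\begin{proof}
The space $N_0$ is defined by the condition $\theta\wedge\Theta(\xi_a)=0$, which is holomorphic in
$t$. So we may assume that these spaces form a subbundle of $\mathrm TB$. The fibers of
$\cT_{g,n}\to\cT_{g,0}$ have dimension $n$. After shrinking $B$, there is therefore a holomorphic
section $\xi$ of this subbundle whose image in $\mathrm T\cT_{g,0}$ vanishes nowhere.

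Near a general point of any fiber, $\xi$ has a holomorphic lift annihilated by $\mathrm df$. Its
flow preserves $f$, and hence it preserves $(I,Q_2,\dots,Q_s)$. So the algebraic curve in $\CC^s$
parametrized by these functions is constant along the integral curves of $\xi$. The same then
holds for $X'_t$.

Suppose that $\deg p_t=1$ for some $t$. Then all nearby curves $X_{t'}$ along the integral curve
map onto $X_t$. Since $g\geq2$, they are all isomorphic to $X_t$. This contradicts the choice
of $\xi$.
\end{proof}

\begin{proposition}\label{propCov}
Assume that {\rm(C)} holds and that $\deg p_t\geq2$ for all $t\in B$. If $\nabla_0$ is
non--resonant, or if \eqref{NC} holds, then $\codim Y\geq g-2$.

If $\nabla_0$ is non--resonant, $\varepsilon=1$ and $\codim Y<g$, then for almost all $t$ the map
$p_t$ is of one of the kinds in Theorem \ref{thmC}(1). If in addition $\codim Y=g-2$, then almost
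all $X_t$ are hyperelliptic.
\end{proposition}

\begin{proof}
Fix $t$ and drop it from the notation. Let $k=\deg p$, let $g'$ be the genus of $X'$, and let
$e_x$ be the ramification index of $p$ at $x$. For $b\in X'$ let $o_b\leq\infty$ be the order of
the local monodromy of $\overline f$ in $\PGL(U_t)$. Put $\Delta=\{b\mid o_b>1\}$ and
$m=\#\Delta$. For $b\in\Delta$ put
$$
c_b=k-\#(p^{-1}(b)\setminus D)=\sum_{x\in p^{-1}(b)}(e_x-1+\mathbf 1_D(x)).
$$
At an unmarked point $x$ over $b$ the map $f$ is single--valued, so $o_b$ divides $e_x$. Hence
\begin{equation}\label{cost}
c_b\geq k(1-1/o_b)\geq k/2 .
\end{equation}
Define
$$
\lambda=k(2g'-2)+\sum_{b\in\Delta}c_b,\qquad
R=\sum_{x\notin p^{-1}(\Delta)}(e_x-1+\mathbf 1_D(x))\,x .
$$
The Riemann--Hurwitz formula says that $\deg R=2g-2+n-\lambda$.

We first bound $\lambda$. By moderate growth, $\overline f$ extends holomorphically to every point
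outside $\Delta$. If $\nabla_0$ is non--resonant, then \eqref{desc} and Lemma \ref{lemNR} give
$R\leq Z$, so $\lambda\geq\ell\geq\varepsilon$. In general, suppose that $\lambda<0$. By
\eqref{cost} we have $2g'-2+\sum_b(1-1/o_b)<0$. So the monodromy group of $\overline f$ is finite,
and the corresponding Galois cover of $X'$ has genus zero. Then the image of $f_t$ lies in a
rational curve. Under \eqref{NC} we therefore have $\lambda\geq0$ for almost all $t$.

Next we count parameters. For given $k$, the pointed curve $(X,D)$ is determined up to finitely
many choices by $X'$ and the set $\Delta\cup p(R)$, which has at most $m+\deg R$ points. The
complement of this set is hyperbolic, since it is covered by an open subset of $X$. So the
pointed curves with given $(k,g',m,\lambda)$ lie in a constructible subset of the moduli space of
dimension at most $3g'-3+m+\deg R$. Its codimension is at least $g-1+\eta$, where
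$$
\eta=\lambda-(3g'-3+m)=(2k-3)(g'-1)+\sum_{b\in\Delta}(c_b-1).
$$
There are countably many such subsets, and those of dimension less than $\dim B$ meet $B$ in
sets of measure zero. Hence $\codim Y\geq g-1+\eta$ for almost all $t$.

It remains to estimate $\eta$ when $\lambda\geq0$.
\begin{itemize}
\item If $g'\geq1$, then $\eta\geq0$. Equality requires $g'=1$ and $c_b=1$ for all $b\in\Delta$. If
also $\lambda\geq1$, then $\Delta\neq\emptyset$, and $k=2$ by \eqref{cost}.
\item If $g'=0$ and $m\leq4$, then $\eta=\lambda+3-m\geq\lambda-1$. If $\lambda\geq1$, then
$\eta\geq0$, with equality only for $m=4$ and $\lambda=1$. This is kind (iii).
\item If $g'=0$ and $m\geq5$, then $\eta\geq m(\lceil k/2\rceil-1)-2k+3$ by \eqref{cost}. The right
side is $-1$ for $k=2$ and $m-5$ for $k=4$, and it is positive for all other $k$. If $k=4$ and
$\eta=0$, then $m=5$ and all $c_b$ equal $2$. This is kind (ii).
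\end{itemize}
So $\eta\geq-1$ always. If $\lambda\geq1$, then $\eta\leq0$ only for the three listed kinds, and
$\eta=-1$ only if $k=2$ and $g'=0$.
\end{proof}

\section{Vector bundles with rational developing curves}\label{SecGL}

This section removes the hypothesis on the residues for vector bundles. Let $G=\GL(r,\CC)$, and let
$\rho$ be irreducible. The reduction of Lemma \ref{lemFam} gives, on each fiber, a subbundle $S$ of
the rank $r$ bundle $E$ whose slope is at least that of $E$. The variety $G/P$ is a Grassmannian.

\begin{proposition}\label{propRat}
If \eqref{NC} fails, then $\codim Y\geq g-2$.
\end{proposition}

\subsection{Invariant subbundles on the projective line}

Fix a homomorphism $H\to\PGL(2,\CC)$ with kernel $K$, whose image $\Phi$ has no fixed point on
$\PP^1$. Then $H$ acts on the trivial bundle $\cO_{\PP^1}^r$. We study its invariant proper nonzero
subbundles $T$, assuming that one exists.

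Let $\CC^r=\bigoplus_a W_a\otimes M_a$ be the isotypic decomposition under $K$, with $W_a$
irreducible. By Clifford theory, $H$ permutes the summands transitively. The stabilizer of the
first one acts irreducibly on $\PP(M_1)$, through a subgroup $\Phi_1\subset\Phi$ of finite index.
Put $m=\dim M_1$. The fibers of $T$ are $K$--invariant, so $T=\bigoplus_aW_a\otimes T_a$. It is
determined by the $\Phi_1$--invariant subbundle $T_1\subset M_1\otimes\cO_{\PP^1}$, and its rank and
degree are $r/m$ times those of $T_1$. In particular $m\geq2$.

\begin{lemma}\label{lemRig}
If $\Phi$ is infinite, there are only finitely many such $T$. If $\Phi$ is finite, fix the rank
$j$ and the degree $-\delta_1$ of $T_1$. Then either there are only countably many such $T$, or
$j(m-j)\leq\delta_1$.
\end{lemma}

\begin{proof}
If $\Phi$ is infinite, then $\Phi_1$ is $\PGL(2,\CC)$ or the normalizer of a maximal torus. In the
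first case $M_1$ is a symmetric power of $\CC^2$. It has one Borel--stable subspace of each
dimension, so $T_1$ is determined by its rank. In the second case $m=2$, and in suitable coordinates
the only equivariant maps $\PP^1\to\PP(M_1)$ are $u\mapsto\pm u^a$, for one value of $a$.

Let $\Phi$ be finite. Irreducible projective representations of finite subgroups of $\PGL(2,\CC)$
come from irreducible representations of finite subgroups of $\mathrm{SL}(2,\CC)$, so $m\leq6$. Choose
a finite central extension of $\Phi_1$ acting linearly on $M_1$. Then $Q=(M_1\otimes\cO)/T_1$ is a
globally generated equivariant bundle with $h^0(Q)=m-j+\delta_1$. There are countably many
isomorphism classes of equivariant bundles, because their Harder--Narasimhan filtrations split
equivariantly. Given $Q$, the subbundle $T_1$ is determined by an equivariant map
$M_1\to \HH^0(Q)$. If $\delta_1<m+j$, then $h^0(Q)<2m$, and this map is unique up to a scalar by
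Schur's lemma. Otherwise $\delta_1\geq m+j\geq j(m-j)$, since
$$
j(m-j)-m-j=(j-1)(m-j-2)-2\leq0\qquad\text{for } m\leq6 . \qedhere
$$
\end{proof}

From now on in this subsection $\Phi$ is finite. It is not cyclic, so $|\Phi|\geq4$. A
\emph{weighted basis} $\mu$ is a basis of $\CC^r$ together with real numbers $\mu_1,\dots,\mu_r$ of
sum zero. Let $\deg T=-\delta$, and let $T_I\in \HH^0(\PP^1,\cO(\delta))$ be the Pl\"ucker
coordinates of $T$ in this basis. For $b\in\PP^1$ put
$$
\wt(T,b,\mu)=\min_I\,(\ord_bT_I+\mu_I),\qquad \mu_I=\sum_{a\in I}\mu_a .
$$

\begin{lemma}\label{lemW1}
We have $\wt(T,b,\mu)\leq\delta/2$ for all $b$, and $\wt(T,b,\mu)\leq0$ for all but finitely many $b$.
\end{lemma}

\begin{proof}
Let $U_T\subset\bigwedge^{\mathrm{rk}\,T}\CC^r$ be the span of the Pl\"ucker curve of $T$, and let
$e=\dim U_T$. The line $\bigwedge^eU_T$ is $H$--invariant. If it were unstable for
$\mathrm{SL}(r,\CC)$, then $H$ would preserve the flag of Kempf's canonical parabolic subgroup
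\cite{Ke}, contrary to irreducibility. So it is semistable, and $0$ lies in the convex hull of its
weights for the diagonal torus. Thus there is a basis $T_{I_1},\dots,T_{I_e}$ of the linear system
$U_T^*$ with $\sum_i\mu_{I_i}\leq0$. It follows that
$$
e\cdot\wt(T,b,\mu)\leq\sum_i\ord_bT_{I_i},
$$
which proves the second assertion.

The right side is at most $e(e-1)/2+\omega_b$, where $\omega_b$ is the order at $b$ of the Wronskian
of the linear system. The Wronskian has $e(\delta-e+1)$ zeros, and its divisor is $\Phi$--invariant.
The orbit of $b$ has at least two points, so $\omega_b\leq e(\delta-e+1)/2$. This gives the first
assertion.
\end{proof}

At points that move independently, even the sum of the weights is small. The proof adapts the bound
for consecutive Harder--Narasimhan slopes in \cite[Theorem 1.3.4]{LL}.

\begin{lemma}\label{lemW2}
Let $J$ be a finite set, with a weighted basis $\mu^x$ and a real number $w_x$ for each $x\in J$.
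Suppose that for a Zariski general point $(b_x)\in(\PP^1)^J$ there is an invariant subbundle $T$, of
fixed rank and of degree $-\delta$, with $\wt(T,b_x,\mu^x)=w_x$ for all $x$. Then
$\sum_{x\in J}w_x\leq 3\delta/4$.
\end{lemma}

\begin{proof}
If there are only countably many invariant subbundles of this rank and degree, take $(b_x)$ very
general. Then $w_x\leq0$ by Lemma \ref{lemW1}. So by Lemma \ref{lemRig} we may assume that
\begin{equation}\label{big}
\tfrac rm\, j(m-j)\leq\delta,\qquad\text{where } \mathrm{rk}\,T=\tfrac rm\, j .
\end{equation}

Regard the $b_x$ as indeterminates, and let $\Bbbk$ be an algebraic closure of the field they
generate over $\CC$. A subbundle $T$ as in the statement exists over $\Bbbk$. Let $u$ be the
coordinate on $\PP^1$. We define a parabolic bundle on $\PP^1_\Bbbk$ by giving a valuation on
$\Bbbk(u)^r$ at each point. At $b_x$ we take $v\mapsto\min_a(\ord_{b_x}v_a+\mu^x_a)$, with
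coordinates in the basis $\mu^x$. At each other point of the orbit $\Phi b_x$ we take a translate of
this valuation by an element of $H$. Elsewhere we take the valuation defined by $\cO^r$. The whole
bundle has parabolic degree zero, and for an invariant subbundle $T'$ we have
$$
\pardeg T'=\deg T'+|\Phi|\sum_{x\in J}\wt(T',b_x,\mu^x).
$$

Consider the Harder--Narasimhan filtration for $\pardeg$ within the lattice of invariant
subbundles. Let $T'$ be a proper nonzero step of it, so that $\pardeg T'>0$. By Lemma \ref{lemW1},
$T'$ is not defined over $\CC$. Hence some derivation $\partial/\partial b_x$ induces a nonzero
$\Bbbk(u)$--linear map from $T'$ to $\cO^r/T'$. This map is equivariant, so its kernel and image are
invariant. It lowers valuations by at most $1$ at the $|\Phi|$ points of $\Phi b_x$, and it does not
lower them anywhere else. Comparing the slopes of its coimage and its image, we find that the two
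Harder--Narasimhan slopes adjacent to $T'$ differ by at most $|\Phi|$.

List the slopes as $\sigma_1\geq\dots\geq\sigma_m$, a graded piece of rank $ri/m$ being counted $i$
times. They have sum zero. Therefore
$$
\pardeg T\leq\frac rm\sum_{a\leq j}\sigma_a=\frac r{m^2}\sum_{a\leq j<a'}(\sigma_a-\sigma_{a'})
\leq|\Phi|\,\frac rm\,\frac{j(m-j)}2\leq|\Phi|\,\frac\delta2
$$
by \eqref{big}. Hence $\sum_xw_x\leq\delta/|\Phi|+\delta/2\leq3\delta/4$.
\end{proof}

\subsection{Counting parameters}

\begin{proof}[Proof of Proposition \ref{propRat}]
Suppose that the image of $f_t$ lies in a rational curve, with normalization $h:\PP^1\to G/P$. This
curve is $H$--invariant. So $H$ acts on $\PP^1$, without a fixed point because $\rho$ is irreducible.
The map $h$ defines an invariant subbundle $T\subset\cO^r_{\PP^1}$, of degree $-\delta<0$, and
$f_t=h\circ u$ for a multivalued map $u$. The reductive group $H$ has countably many conjugacy classes
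of homomorphisms to $\PGL(2,\CC)$. So one homomorphism occurs for all $t$ in a subset $B_1\subset B$
which is not of measure zero.

If $\Phi$ is infinite, then Lemma \ref{lemRig} leaves finitely many possible curves. One of them
contains the image of $f_t$ for a set of $t$ which is not of measure zero, and hence for all $t$. Then
$\mathrm df$ has rank one, so $\nu=0$, and Lemma \ref{lemCl}(1) applies.

Let $\Phi$ be finite, and take $t\in B_1$. By moderate growth, $u$ induces a holomorphic map
$p:X\to\PP^1/\Phi$, of degree $k$ say. For $x\in X$, a branch of $u$ tends to a point $b_x\in\PP^1$.
In a local coordinate at $b_x$ it has the form $z^{\alpha_x}\cdot(\text{unit})$, with $\alpha_x>0$
rational. The number $\alpha_x$ is an integer if $x\notin D$, and also if $b_x$ has trivial
stabilizer. The Riemann--Hurwitz formula gives
\begin{equation}\label{RH}
\sum_{x\in X}(\alpha_x-1)=2g-2+2k/|\Phi| .
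\end{equation}

For $x\in D$ we select the branch by a path from the base point, the same for all $t$. By Levelt's
normal form \cite{Le}, the flat sections near $x$ are, in a suitable holomorphic frame,
$z^{\Lambda}z^{\Xi}v$ with $v\in\CC^r$. Here $\Lambda$ is semisimple, $\Xi$ is nilpotent, and
$\exp(2\pi\ii\,\Xi)$ is the unipotent part of the local monodromy. Both matrices can be chosen
independent of $t$. As $\Phi$ is finite, $z^\Xi$ lies in $K$. So in this frame $S$ is given by
$z^\Lambda h(u(z))$.

Let $\mu^x$ be an eigenbasis of $\Lambda$, weighted by the real parts of the eigenvalues of
$\alpha_x^{-1}(\Lambda-\frac1r\mathrm{tr}\,\Lambda)$, and put $w_x=\wt(T,b_x,\mu^x)$. We claim that
\begin{equation}\label{degS}
0\leq\deg S-\frac{\mathrm{rk}\,S}{r}\deg E=-\frac{k\delta}{|\Phi|}+\sum_{x\in D}\alpha_xw_x .
\end{equation}
To see this, take a rational section of $(\det T)^{|\Phi|}$ on which $H$ acts by a character, for
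instance a product of translates of any nonzero one. Its pull--back by $u$ is a multivalued section
of $(\det S)^{|\Phi|}$ with constant multipliers, so the sum of its local exponents is
$|\Phi|\deg S$. Take real parts and divide by $|\Phi|$. The divisor of the section on $\PP^1$
contributes $-k\delta/|\Phi|$. The matrix $z^\Lambda$ at $x$ contributes
$\alpha_xw_x+\frac{\mathrm{rk}\,S}{r}\mathrm{Re}\,\mathrm{tr}\,\Lambda$. Since $\deg E$ is the sum of
the traces of the matrices $\Lambda$, the claim follows.

Now fix the rank of $T$ and the numbers $k$, $\delta$, $(\alpha_x,w_x)_{x\in D}$; there are countably
many possibilities. Let $\Omega\subset(\PP^1)^D$ be the constructible set of tuples $(b_x)$ for which
an invariant $T$ with these numbers exists, and for which $b_x$ has nontrivial stabilizer whenever
$\alpha_x\notin\mathbb Z$. Choose $J\subset D$ with $\#J=\dim\Omega$ such that $\Omega\to(\PP^1)^J$ is
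dominant. Then $\alpha_x\geq1$ for $x\in J$. From \eqref{degS} and Lemmas \ref{lemW1} and \ref{lemW2}
we get
$$
\frac{k\delta}{|\Phi|}\leq\frac{3\delta}4+\Big(\sum_{x\in D}\alpha_x-\dim\Omega\Big)\frac\delta2 .
$$

The pointed curve $(X,D)$ is determined up to finitely many choices by $(b_x)\in\Omega$ and by the
remaining branch values of $p$. Apart from the fixed branch values of $\PP^1\to\PP^1/\Phi$, there are
at most $\sum_{x\notin D}(\alpha_x-1)$ of these. By \eqref{RH}, the number of parameters is at most
$$
\sum_{x\in D}\alpha_x-\frac{2k}{|\Phi|}+\frac32+\sum_{x\notin D}(\alpha_x-1)=2g-2+n+\frac32 .
$$
As $B_1$ is not of measure zero, $\dim B\leq2g-1+n$.
\end{proof}

\section{The codimension of the unstable locus}\label{SecMain}

\subsection{Lower bounds and large components}

We first reduce the case $n=0$ to \eqref{stand}. Take a parabolic subgroup of $G$, possibly $G$
itself, which is minimal among those containing $\Gamma$. Let $\rho^{\rm ss}$ be the projection of
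$\rho$ to a Levi factor. Its image has reductive Zariski closure, and it is a limit of conjugates of
$\rho$. Semistability is an open condition \cite{Ra}, so the locus $\cY$ for $\rho$ is contained in the
one for $\rho^{\rm ss}$. In studying a submanifold $Y\subset\cY$ we may therefore replace $\rho$ by
$\rho^{\rm ss}$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We must show that $\codim Y\geq\min\{g-2,\,2g-1-d+\varepsilon\}$. Take $B$ and $\cE_P$ as in Lemma
\ref{lemFam}.

Assume first that $\nabla_0$ is non--resonant or that \eqref{NC} holds. If $\dim N_0\leq n$ for some
$t$, we apply Lemma \ref{lemCl}(3). Otherwise we use Proposition \ref{propTri}. In the cases (A) and
(B), Proposition \ref{propHom} gives $\codim Y\geq g-1$. In the case (C), Lemma \ref{lemAC} and
Proposition \ref{propCov} give $\codim Y\geq g-2$. This settles (b) and the assertion for $n=0$.

Under (c), a $\Gamma$--invariant rational curve in $G/P$ is all of $G/P$. So either \eqref{NC} holds,
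or $V=L$ and Lemma \ref{lemCl}(1) applies.

Under (a), the loci $\cY$ and $\cY'$ depend only on the induced connection with group $\PGL(r,\CC)$.
Adding a marked point replaces them by their preimages under the surjective submersion
$\cT_{g,n+1}\to\cT_{g,n}$, so we may assume that $n\geq1$. Lift the projective bundle to a vector
bundle, and choose a logarithmic connection on its determinant. This reduces us to $G=\GL(r,\CC)$,
where the remaining case is Proposition \ref{propRat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Apply the above argument, with $\varepsilon=1$, to an arbitrary ball in the smooth part of the
component. Lemma \ref{lemCl}(3) and Proposition \ref{propHom} leave only the situation of Proposition
\ref{propCov}, which gives the list. If $\codim Y=g-2$, then $Y$ lies in the hyperelliptic locus.
This locus is closed and of pure codimension $g-2$, so $Y$ is one of its components.

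(2) By Zariski density $U_t=U$. Case (A) is impossible, because $G$ preserves no curve in $G/P$. In
case (B), a subgroup of finite index of $\Gamma$ would have abelian image in $\PGL(U)$, which is also
impossible. So (C) holds. By \eqref{desc}, the monodromy group of $\overline f_t$ contains the image of
$\Gamma$ with finite index. The identity component of its Zariski closure is therefore the adjoint
group of $G$. Hence it acts on $\mathfrak g$, and the adjoint local system is a pull--back by $p_t$ on
a Zariski open subset. By hypothesis $\deg p_t=1$. Lemma \ref{lemAC} now shows that $\dim N_0\leq n$
for some $t$, and Lemma \ref{lemCl}(3) gives both bounds.
\end{proof}

\subsection{Hypergeometric examples}

\begin{proof}[Proof of Theorem \ref{thmB}]
The lower bounds follow from Lemma \ref{lemCl}(2) for $r=2,3$. For $r\geq4$ they follow from Theorem
\ref{thmA}, since $d\leq g+2$. We construct examples for all $r$ with $2\leq r\leq2g+1$, which includes
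the range of the theorem.

\emph{The local system.} Put $m=r+1$, and let
$$
(e_1,\dots,e_m)=(2,4,8),\quad(2,2,2,4),\quad(2,\dots,2)
$$
for $r=2$, $r=3$ and $r\geq4$ respectively. Correspondingly let $\mu=1/16$, $1/12$ and $(r-3)/(2r)$.
Put $\mu_i=1-\mu-1/e_i$. All these numbers lie in $(0,1)$, and $\mu+\sum_i\mu_i=2$. For distinct points
$y,a_1,\dots,a_m\in\CC$, the multivalued form
$$
\phi=(x-y)^{-\mu}\prod_{i=1}^m(x-a_i)^{-\mu_i}\,\mathrm dx
$$
is regular at $x=\infty$. Let $\mathbb H$ be the local system, on the space of all $(y,a)$, of locally
finite first homology groups of $\PP^1\setminus\{y,a_1,\dots,a_m\}$ with coefficients in the branches of
$\phi$. We use the following description \cite[\S2.5]{DM}. Suppose that the $m+1$ points are the
vertices of two disjoint embedded trees, and that the sum of the exponents on one tree is not an
integer. Then the edges form a basis of the fiber of $\mathbb H$. In particular $\mathbb H$ has rank
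$r$.

Fix the $a_i$. Integration of $\phi$ defines a holomorphic section $\omega$ of $\mathbb H^*\otimes\cO$
on the $y$--line. Near $y=a_i$, take a short arc $\gamma_i$ from $y$ to $a_i$ and a tree on the other
points. The integrals over the edges of the latter are holomorphic at $y=a_i$. By Euler's beta integral,
the integral over $\gamma_i$ is $(y-a_i)^{1/e_i}$ times a unit. So $\omega\neq0$. The local monodromy
$R_i$ is a complex reflection of order $e_i$: it fixes the edges of the second tree and multiplies
$\gamma_i$ by $\exp(2\pi\ii/e_i)$. Near $y=\infty$, take a tree on $a_1,\dots,a_m$. The integrals over
its edges are $y^{-\mu}$ times holomorphic functions of $1/y$, and the local monodromy is a scalar
different from $1$.

This local system on the $y$--line is irreducible. Indeed, choose the arcs $\gamma_i$ to form a star
centered at $y$; they span the fiber. The product of the $R_i$ is a nontrivial scalar. So a nonzero
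invariant subspace is not fixed pointwise by all the $R_i$, and it contains some $\gamma_i$. For
$j\neq i$, join the points $a_l$, $l\neq j$, by a path meeting the star only at these points. Its edges
span the fixed hyperplane of $R_j$, and together with $\gamma_i$ they form a basis. Hence
$R_j\gamma_i-\gamma_i$ is a nonzero multiple of $\gamma_j$, and the subspace contains every $\gamma_j$.

\emph{The covering.} We pull back along a tower of double covers, none of them branched over
$y=\infty$. For $r=2$, take the double cover of $\PP^1$ branched at the points of orders $4$ and $8$; the
orders of the reflections become $(2,2,2,4)$. From $(2,2,2,4)$, take the double cover branched at the
point of order $4$ and at one point of order $2$; the orders become $(2,2,2,2,2)$. In all cases we reach
a projective line with $\max\{5,r+1\}\leq2g+2$ reflections of order two. Let $X$ be its double cover
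branched at these points and at further arbitrary points, $2g+2$ in all. Let $p:X\to\PP^1$ be the
composite map, and let $k$ be its degree.

An irreducible representation stays irreducible on a subgroup of index two, unless its character
vanishes outside the subgroup. At each step some branch point has local monodromy of nonzero trace. For
$r\geq3$ any reflection will do. For $r=2$ we use a reflection of order at least four in the first two
steps, and one of the further branch points in the last. So $p^*\mathbb H^*$ is irreducible.

\emph{Instability.} The monodromy of $p^*\mathbb H^*$ is trivial over the $a_i$. Extend
$p^*\mathbb H^*\otimes\cO$ to a vector bundle $E$ on $X$, using flat frames over the $a_i$ and flat
frames multiplied by $y^{-\mu}$ over $\infty$. Then $p^*\omega$ is a nonzero holomorphic section of $E$.
The connection has residue $\mu\cdot\mathrm{Id}$ at each of the $k$ points over $\infty$, and no other
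pole. Hence $\deg E=-kr\mu<0$, and $E$ is not semistable.

The projective bundle $\PP(E)$ inherits an irreducible connection without poles. Its monodromy stays
constant when the $a_i$ and the further branch points move, because $\mathbb H$ is a local system on the
space of all $(y,a)$. For $r\geq4$ the curves $X$ so obtained fill an open subset of the hyperelliptic
locus, of dimension $2g-1$. For $r=2,3$ the five special branch points have $r-2$ moduli and the other
$2g-3$ are free, so the dimension is $2g-5+r$. Thus $\codim\cY$ is at most $g$, $g-1$ and $g-2$
respectively. This proves the theorem for $\PGL(r,\CC)$ and $n=0$. Adding marked points with zero residue
does not change the codimension.

Finally let $G=\GL(r,\CC)$ and $n\geq1$. Add to the connection on $E$ a scalar logarithmic form with
residue $-\mu$ at each point over $\infty$ and residue $k\mu$ at one marked point. The result has a
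single pole, and its projectivization is unchanged. So it has the same locus $\cY$.
\end{proof}

\end{document}
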